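\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MP}{\operatorname{A}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Proc}{\mathtt{process}}

\begin{document}
\title{Simple Deterministic Computation of Sequence Mappability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mappability of a genome measures how ambiguous its short fragments are.
Given a string of length $n$, the $(k,m)$-mappability problem asks, for each of its length-$m$ substrings, how many of the others lie at Hamming distance $k$ from it.
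Charalampopoulos et al.~[Algorithmica 2022] solved it with a Las-Vegas algorithm based on $k$-errata trees, which uses $\Oh(n2^kk)$ space and, with high probability, $\Oh(n\binom{\log n+k}{k}4^kk)$ time.
Combining it with a second algorithm, they obtained $\Oh(n\cdot\min\{m^k,\log^k n\})$ time and $\Oh(n)$ space for constant $k$.
We give a short proof of both statements with a single divide-and-conquer algorithm.
It repeatedly cuts off a prefix shared by most of the strings, and needs only radix sort and longest common prefix queries.
The algorithm is deterministic and takes $\Oh(n\binom{\min\{m,\log n\}+k}{k}4^k)$ time and $\Oh(nk)$ space.
\end{abstract}

\section{Introduction}

\paragraph{The $k$-mappability problem.}
A sequencing read can be placed reliably on a reference genome only if few regions of the genome resemble it.
Mappability~\cite{Derrien} quantifies this by counting the approximate copies of each read-length fragment of the reference.

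Formally, let $T$ be a string of length $n$, and write $T_i^m=T[i]\cdots T[i+m-1]$.
Let $\MP^m_{=k}[i]$ be the number of positions $j\neq i$ for which $T_i^m$ and $T_j^m$ differ in exactly $k$ places.
As in~\cite{Map}, the \emph{$(k,m)$-mappability problem} is to compute the table $\MP^m_{=k}$.
The table for at most $k$ mismatches is $\MP^m_{=0}+\dots+\MP^m_{=k}$. Our time bound grows at least geometrically with $k$, so it covers this sum too.

\begin{example}\label{ex}
The length-$4$ substrings of $T=\texttt{aaaabaab}$ are \texttt{aaaa}, \texttt{aaab}, \texttt{aaba}, \texttt{abaa}, and \texttt{baab}.
The pairs of positions with one mismatch are $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, and $\{2,5\}$. Thus $\MP^4_{=1}=(3,2,1,1,1)$.
\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|l}
\textbf{Solution} & \textbf{Mismatches} & \textbf{Time complexity}\\\hline
Alzamel et al.~\cite{OneMap} & $k=1$ & $\Oh(nm)$ or $\Oh(n\log n\log\log n)$\\
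Hooshmand et al.~\cite{Hoosh}, Amir et al.~\cite{ABK} & $k=1$ & $\Oh(n\log n)$\\
Alzamel et al.~\cite{Spire} & $k=\Oh(1)$ & $\Oh(n\cdot\min\{m^k,\log^{k+1}n\})$\\
Charalampopoulos et al.~\cite{Map} & $k=\Oh(1)$ & $\Oh(n\cdot\min\{m^k,\log^{k}n\})$, randomized\\
This work & $k=\Oh(1)$ & $\Oh(n\cdot\min\{m^k,\log^{k}n\})$, deterministic
\end{tabular}
\caption{Linear-space algorithms for mappability, compared on constant-sized alphabets.}\label{tab}
\end{table}

Table~\ref{tab} lists earlier bounds.
For general $k$, Charalampopoulos et al.~\cite{Map} achieve $\Oh(n2^kk)$ space and, with high probability, $\Oh(n\binom{\log n+k}{k}4^kk)$ time. We know of no other proof of this result.
Their algorithm builds on the $k$-errata trees of Cole et al.~\cite{CGL} and generates copies of the substrings with up to $k$ letters substituted.
Two substrings may have many copies in common. The proof therefore singles out compatible pairs of copies, shows that they are unique, and counts them by inclusion--exclusion over sets of substitutions.
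The bound on the number of copies and their construction with finger-search trees are imported from~\cite[Proposition~13]{LCF}.
A last logarithmic factor is removed with fingerprints and dynamic perfect hashing, and the $\Oh(nm^k)$ bound comes from a separate algorithm.

\paragraph{The all-pairs Hamming distance problem.}
In this related problem from phylogenetics~\cite{WABI}, one has to list all pairs at Hamming distance $k$ in a set of $r$ strings of length $m$.
It is solved in~\cite{Map} in $\Oh(rm+r\binom{\log r+k}{k}4^kk\log r+\mathsf{output}\cdot 2^kk\log r)$ time with high probability.

\paragraph{Our contributions.}
\begin{enumerate}
\item In Section~\ref{sec:main}, we reprove the main result of~\cite{Map} from one identity (Lemma~\ref{lem:id}) and one recurrence (Lemma~\ref{lem:time}).
No letter is ever substituted, so every string in the recursion is a substring of $T$.
As a result, there are no copies to reconcile, and the suffix array of $T$ sorts all subproblems without hashing.
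The algorithm is deterministic, saves a factor of $k$ in time and $2^k$ in space, and gives the $m^k$ and $\log^k n$ bounds together.
\item In Section~\ref{sec:pairs}, which the main proof does not need, we adapt the algorithm to solve the all-pairs Hamming distance problem in $\Oh(rm+r\binom{\log r+k}{k}4^k+\mathsf{output})$ time.
\end{enumerate}
Several ingredients come from earlier work.
The principle that each step either halves a set of strings or spends a mismatch is due to Cole et al.~\cite{CGL}, and the resulting recurrence is that of multidimensional divide-and-conquer~\cite{Bentley}.
Errata trees have been described in terms of equal-length suffixes with mismatch credits~\cite{GLS}.
Bibbens et al.~\cite{BBM} recently replaced their heavy paths by a direct partition into sets of at most half the size. Our split, which is a centroid split of the trie, is close to theirs, but their index still substitutes letters.
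Sorting many small sets together by suffix rank was used for $k=1$ by Amir et al.~\cite{ABK}.
What we add is an exact counting identity that truncates both strings of a pair at the same place. It makes this sorting sufficient for every $k$.

\section{Preliminaries}

We work in the word RAM with $\Theta(\log n)$-bit words, and logarithms are binary.
We assume that $n\ge2$ and $1\le k\le m\le n$. (The case $k=0$ is the leaf step of our algorithm, followed by subtracting $1$ from each count.)
Unless stated otherwise, $T$ is over an \emph{integer alphabet} $\{1,\dots,n^{\Oh(1)}\}$.
Any ordered alphabet reduces to this case by sorting the letters of $T$ in $\Oh(n\log n)$ time.

The empty string is $\varepsilon$.
For strings $U,V$ of equal length, $d_H(U,V)$ is the number of positions where they differ, and $\lcp(U,V)$ is the length of their longest common prefix.
We write $[\phi]$ for $1$ if $\phi$ holds and for $0$ otherwise.

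\paragraph{Suffix array.}
The \emph{rank} of a suffix of $T$ is its position in the lexicographic order of all suffixes; the empty suffix has rank $0$.
Apart from radix sort, we use only the following standard result.

\begin{fact}[\cite{KSB,Kasai,BF}]\label{fct:sa}
In deterministic $\Oh(n)$ time and space, one can compute the ranks of all suffixes of $T$ and a data structure that returns $\lcp(U,V)$ in $\Oh(1)$ time for any substrings $U,V$ of $T$ given by their endpoints.
\end{fact}

Jumping from one mismatch to the next~\cite{LV}, we can thus compute $\min\{d_H(U,V),\kappa+1\}$ with at most $\kappa+1$ such queries.

\section{Computing Mappability in $\Oh(n\cdot\min\{m^k,\log^k n\})$ Time and $\Oh(n)$ Space}\label{sec:main}

Let $I=\{1,\dots,n-m+1\}$. For $i\in I$ and $0\le\ell\le m$, let $S_i^\ell$ consist of the last $\ell$ letters of $T_i^m$.
A \emph{task} is a triple $(X,Y,\ell)$, where $X,Y$ are non-empty subsets of $I$ and $0\le \ell\le m$.
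It has \emph{length} $\ell$ and \emph{size} $s=|X|+|Y|$.
Its \emph{strings} are the $s$ strings $S_i^\ell$ for $i\in X$ and $S_j^\ell$ for $j\in Y$, counted with multiplicity.
For an integer $\kappa\ge0$, called the \emph{budget}, define the $I\times I$ matrix $M_\kappa(X,Y,\ell)$ by
\[
M_\kappa(X,Y,\ell)_{i,j}=\big[\,i\in X,\ j\in Y,\text{ and } d_H(S_i^\ell,S_j^\ell)=\kappa\,\big].
\]
A triple with $X$ or $Y$ empty has the zero matrix, and we omit such triples whenever they arise.
Since $k\geq 1$, the table $\MP^m_{=k}$ is the vector of row sums of $M_k(I,I,m)$.
The matrices serve only the analysis and are never stored.

\paragraph{Overview of the algorithm.}
Suppose that one string of a pair starts with $P$.
Then the number of mismatches in the first $|P|$ positions depends only on the other string, so we can deduct it from the budget and cut these positions off.
We choose $P$ so that the pairs that pay nothing fall into tasks that are shorter or at most half as large.
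When the budget reaches zero, it remains to count equal strings, which we do by sorting.

\paragraph{Splitting a task.}
Consider a task $(X,Y,\ell)$ of size $s$ with $\ell\ge1$, and a budget $\kappa\ge1$. Its \emph{pivot} $P$ is chosen as follows.
\begin{itemize}
\item If $\ell\le\log s$, then $P=\varepsilon$.
\item Otherwise, $P$ is the longest string of length less than $\ell$ that is a prefix of more than $s/2$ of the strings of the task. (It exists because $\varepsilon$ qualifies.)
\end{itemize}
Put $q=\ell-|P|\geq 1$.
Let $X_e$ be the set of $i\in X$ for which the length-$|P|$ prefix of $S_i^\ell$ is at Hamming distance $e$ from $P$, and let $\bar X=X\setminus X_0$.
For a letter $c$, let $X^c\subseteq X_0$ be the set of $i\in X$ for which $S_i^\ell$ starts with $Pc$.
Define $Y_e$, $\bar Y$, and $Y^c$ in the same way.
We create the following $\kappa+3$ groups of \emph{subtasks}.

\begin{center}
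\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
\textbf{Group} & \textbf{Subtasks} & \textbf{Budget} & \textbf{Sign}\\\hline
$0$ & $(\bar X,\bar Y,\ell)$, and $(X^c,Y^c,q-1)$ for all $c$ & $\kappa$ & $+$\\
$e=1,\dots,\kappa$ & $(X_e,Y_0,q)$ and $(X_0,Y_e,q)$ & $\kappa-e$ & $+$\\
$+$ & $(X_0,Y_0,q-1)$ & $\kappa-1$ & $+$\\
$-$ & $(X^c,Y^c,q-1)$ for all $c$ & $\kappa-1$ & $-$
\end{tabular}
\end{center}

\paragraph{Processing a batch.}
A \emph{batch} is a set of tasks whose first sets are pairwise disjoint and whose second sets are pairwise disjoint.
It thus has at most $n$ tasks and at most $2n$ strings.
For a batch $\B$ of tasks of positive length, let $\B_g$ collect the group-$g$ subtasks of all its tasks.
Within each group, the first sets are disjoint subsets of $X$ and the second sets are disjoint subsets of $Y$. Hence, every $\B_g$ is again a batch.

We fill an array $C$, indexed by $I$, with zeros and call $\Proc(\{(I,I,m)\},k,+1)$; see Algorithm~\ref{algo}.

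\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Proc(\B,\kappa,\sigma)$ for a batch $\B$, a budget $\kappa$, and a sign $\sigma\in\{+1,-1\}$}\label{algo}
\eIf{$\kappa=0$}{
  \ForEach{$(X,Y,\ell)\in\B$ and $i\in X$}{
    $C[i]\gets C[i]+\sigma\cdot|\{j\in Y: S_j^\ell=S_i^\ell\}|$\;
  }
}{
  \While{$\B$ contains a task of positive length}{
    discard the tasks of length $0$ and find the pivots of the others\;
    \For{$e\gets1$ \KwTo $\kappa$}{
      $\Proc(\B_e,\kappa-e,\sigma)$\;
    }
    $\Proc(\B_+,\kappa-1,\sigma)$\;
    $\Proc(\B_-,\kappa-1,-\sigma)$\;
    $\B\gets\B_0$\;
  }
}
\end{algorithm}

\begin{example}
In Example~\ref{ex}, with $k=1$, the first pivot is \texttt{aa}.
We have $X_0=\{1,2,3\}$, $\bar X=X_1=\{4,5\}$, $X^{\texttt{a}}=\{1,2\}$, and $X^{\texttt{b}}=\{3\}$, and the same sets for $Y$.
Groups $0$, $1$, $+$, and $-$ contribute, in this order,
\[(1,1,0,0,0)+(1,1,0,1,1)+(2,1,2,0,0)-(1,1,1,0,0)=(3,2,1,1,1).\]
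\end{example}

\paragraph{Correctness.}
We first show that the matrix of a task is the signed sum of the matrices of its subtasks.

\begin{lemma}\label{lem:id}
For every task $(X,Y,\ell)$ with $\ell\ge1$ and every $\kappa\ge1$,
\begin{align*}
M_\kappa(X,Y,\ell)={}& M_\kappa(\bar X,\bar Y,\ell)+\sum_c M_\kappa(X^c,Y^c,q-1)\\
&+\sum_{e=1}^{\kappa}\big(M_{\kappa-e}(X_e,Y_0,q)+M_{\kappa-e}(X_0,Y_e,q)\big)\\
&+M_{\kappa-1}(X_0,Y_0,q-1)-\sum_c M_{\kappa-1}(X^c,Y^c,q-1).
\end{align*}
\end{lemma}
\begin{proof}
Both sides vanish outside $X\times Y$.
Fix $(i,j)\in X\times Y$ and put $d=d_H(S_i^\ell,S_j^\ell)$.
We check that the $(i,j)$ entry on the right is $[d=\kappa]$.

If neither $S_i^\ell$ nor $S_j^\ell$ starts with $P$, then the pair occurs only in the subtask $(\bar X,\bar Y,\ell)$, which contributes $[d=\kappa]$.

If exactly one of them does, say $j\in Y_0$ and $i\in X_e$ with $e\ge1$, then $d=e+d_H(S_i^q,S_j^q)$.
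For $e\le\kappa$, the pair occurs only in $(X_e,Y_0,q)$, which contributes $[d-e=\kappa-e]$.
For $e>\kappa$, it occurs in no subtask, and $d>\kappa$.

If both do, put $d'=d_H(S_i^{q-1},S_j^{q-1})$.
When the two letters following $P$ differ, we have $d=d'+1$ and the entry is $[d'=\kappa-1]$.
When they agree, we have $d=d'$ and the entry is $[d'=\kappa]+[d'=\kappa-1]-[d'=\kappa-1]$.
\end{proof}

The \emph{height} of a task of length $\ell$ and size $s$ is $\min\{\ell,\lfloor\log s\rfloor\}$.
As $s\ge2$, it is $0$ exactly when $\ell=0$.
The height of a batch is the largest height of its tasks, or $0$ if it is empty.

\begin{lemma}\label{lem:height}
The subtasks of a task of height $h\geq 1$ have height at most $h$, and those in group $0$ have height at most $h-1$.
\end{lemma}
\begin{proof}
Neither the length nor the size ever increases, which gives the first claim.
If $\ell\le\log s$, then $h=\ell$ and $P=\varepsilon$. So $\bar X=\bar Y=\emptyset$, and all subtasks in group $0$ have length $h-1$.
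Otherwise, $h=\lfloor\log s\rfloor$, and it suffices to show that each subtask in group $0$ has size at most $s/2$ or length $0$.
More than $s/2$ strings start with $P$, so $|\bar X|+|\bar Y|<s/2$.
If $q>1$, then $|Pc|<\ell$, so the maximality of $P$ gives $|X^c|+|Y^c|\le s/2$.
If $q=1$, then $(X^c,Y^c,q-1)$ has length $0$.
\end{proof}

It follows that $\Proc(\B,\kappa,\sigma)$ terminates and adds to $C$ the row sums of $\sigma\sum_{\tau\in\B}M_\kappa(\tau)$.
Indeed, this is immediate for $\kappa=0$.
For $\kappa\ge1$, tasks of length $0$ have zero matrices.
By Lemma~\ref{lem:id} and induction on $\kappa$, an iteration of the loop accounts for all terms except those of $\B_0$, which it passes to the next iteration.
By Lemma~\ref{lem:height}, each iteration lowers the height of $\B$, so the loop ends.

Thus $C=\MP^m_{=k}$ in the end.
These values lie in $\{0,\dots,n\}$, so we may keep the counters modulo $n+1$, in one word each.

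\paragraph{Implementation and complexity.}
Each step of the algorithm amounts to one radix sort and a few scans.

\begin{lemma}\label{lem:step}
A call with $\kappa=0$ takes $\Oh(n)$ time and space.
For $\kappa\geq1$, an iteration of the while loop takes $\Oh(n\kappa)$ time and $\Oh(n)$ space, excluding the recursive calls.
\end{lemma}
\begin{proof}
The string $S_i^\ell$ is a prefix of the suffix of $T$ that starts at position $i+m-\ell$.
We radix sort the at most $2n$ strings of the batch by the pair (task number, rank of this suffix), in $\Oh(n)$ time.
Strings of one task have equal length, so each task receives its strings in lexicographic order $Z_1\le\dots\le Z_s$.
In this order, the strings with any given prefix are consecutive.

If $\kappa=0$, we cut each list into maximal runs of equal strings using $\lcp$ queries on neighbors.
For $i\in X$, the required number is the number of elements of $Y$ in its run.

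Now let $\kappa\ge1$.
A string is a prefix of more than $s/2$ strings of the list if and only if it is a common prefix of $Z_u$ and $Z_{u+\lfloor s/2\rfloor}$ for some $u$.
So, if $\ell>\log s$, the pivot has length
\[\min\Big\{\ell-1,\ \max_{1\le u\le\lceil s/2\rceil}\lcp(Z_u,Z_{u+\lfloor s/2\rfloor})\Big\}\]
and is a prefix of a maximizing $Z_u$.
We thus find it, as a substring of $T$, in $\Oh(s)$ time.
With at most $\kappa+1$ further queries per string, we label each element of $X$ and $Y$ with the index $e$ of its set $X_e$ or $Y_e$, capped at $\kappa+1$.
For each letter $c$, the elements of $X^c$ and $Y^c$ together form one run of the list.
Hence, each of the $\kappa+3$ batches $\B_g$ can be written down in one $\Oh(n)$-time scan.
We build each batch just before it is needed and free it after use, so the space is $\Oh(n)$.
\end{proof}

Let $t(h,\kappa)$ be the worst-case time of a call with budget $\kappa$ on a batch of height at most $h$, in units of $\gamma n$ for a sufficiently large constant $\gamma$.
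For $\kappa\ge1$, a batch of height $0$ costs only one test of the loop condition, which we charge to the iteration that built it.
Then $t(h,0)\le1$, and $t(0,\kappa)=0$ for $\kappa\ge1$.
For $h,\kappa\ge1$, the iterations after the first one amount to a call on $\B_0$, so Lemmas~\ref{lem:height} and~\ref{lem:step} give
\begin{equation}\label{eq:rec}
t(h,\kappa)\le t(h-1,\kappa)+\kappa+2\,t(h,\kappa-1)+\sum_{j=0}^{\kappa-1}t(h,j).
\end{equation}

\begin{lemma}\label{lem:time}
For all $h,\kappa\ge0$ with $h+\kappa\geq1$, we have $t(h,\kappa)\le4^\kappa\binom{h+\kappa-1}{\kappa}$.
\end{lemma}
\begin{proof}
We use induction on $h+\kappa$. The cases $h=0$ and $\kappa=0$ were noted above.
Let $h,\kappa\geq1$ and $b=\binom{h+\kappa-2}{\kappa-1}\ge1$.
Since $\binom{h+j-1}{j}$ is non-decreasing in $j$, we have $t(h,j)\le4^jb$ for $j<\kappa$.
The terms of~\eqref{eq:rec} that follow $t(h-1,\kappa)$ therefore sum to at most
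\[\Big(\kappa+\frac{4^\kappa}{2}+\frac{4^\kappa-1}{3}\Big)\,b\le4^\kappa b,\]
because $6\kappa-2\le4^\kappa$ for every integer $\kappa\geq1$.
Hence $t(h,\kappa)\le4^\kappa\binom{h+\kappa-2}{\kappa}+4^\kappa\binom{h+\kappa-2}{\kappa-1}=4^\kappa\binom{h+\kappa-1}{\kappa}$.
\end{proof}

Put $L=\min\{m,\lfloor\log n\rfloor\}$.
The initial task has length $m$ and size at most $2n$, so its height is at most $L+1$, and Lemma~\ref{lem:time} bounds the time by $\Oh(n\binom{L+k}{k}4^k)$.
Every recursive call lowers the budget, so at most $k+1$ calls are active at once, each using $\Oh(n)$ space.
This proves the main result.

\begin{theorem}\label{thm:main}
The $(k,m)$-mappability of a length-$n$ string over an integer alphabet can be computed deterministically in $\Oh(n\binom{L+k}{k}4^k)$ time and $\Oh(nk)$ space, where $L=\min\{m,\lfloor\log n\rfloor\}$.
For $k=\Oh(1)$, this is $\Oh(n\cdot\min\{m^k,\log^kn\})$ time and $\Oh(n)$ space.
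\end{theorem}

Since $\binom{\log n+k}{k}\geq\log n$ for $k\ge1$, we can also afford to sort the letters of $T$ first.

\begin{corollary}
Over any ordered alphabet, the $(k,m)$-mappability of a length-$n$ string can be computed deterministically in $\Oh(n\binom{\log n+k}{k}4^k)$ time and $\Oh(nk)$ space.
\end{corollary}

\section{All-Pairs Hamming Distance Problem}\label{sec:pairs}

Let $T$ be the concatenation of the $r$ input strings, and let $I$ now be the set of their starting positions.
In one pass over the sorted suffixes, we rank each non-empty suffix among the $r$ suffixes whose starting positions are congruent to its own modulo $m$.
These ranks suffice to sort the strings of a task, so Lemma~\ref{lem:step} holds with $r$ in place of $n$.

To list pairs instead of counting them, we must avoid the subtraction in Lemma~\ref{lem:id}. We use a three-way split, as in multikey quicksort~\cite{BS}.
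We always choose the pivot by the second rule, and we redefine the height of a task as $\lfloor\log s\rfloor$ if $\ell>0$ and as $0$ otherwise.
The strings that start with $P$ form a run longer than $s/2$, so the median string $Z_{\lceil s/2\rceil}$ starts with $Pc$ for some letter $c$.
Partition $X_0$ into $X^<$, $X^=$, $X^>$ by comparing the letter after $P$ with $c$, and do the same for $Y_0$.
Groups $1,\dots,\kappa$ stay as they are, and the others change as follows.
\begin{itemize}
\item Group $0$ consists of $(\bar X,\bar Y,\ell)$, $(X^=,Y^=,q-1)$, $(X^<,Y^<,q)$, and $(X^>,Y^>,q)$.
The first two have smaller height by the proof of Lemma~\ref{lem:height}.
Each of the last two lies strictly on one side of the median, so it has size at most $s/2$.
\item The six subtasks $(X^a,Y^b,q-1)$ with distinct $a,b\in\{<,=,>\}$ get budget $\kappa-1$ and a positive sign.
They form two groups, one for each non-trivial cyclic shift $a\mapsto b$ of the three symbols. These replace groups $+$ and $-$, and they again yield batches.
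\end{itemize}
Each pair in $X_0\times Y_0$ now occurs in exactly one subtask, and its budget drops by the number of mismatches cut off.
So the matrix of a task is the plain sum of the matrices of its subtasks, and recurrence~\eqref{eq:rec} is unchanged.
Consequently, the 0/1 matrix $M_k(I,I,m)$ is the sum of the matrices of all tasks reached with budget $0$.
Listing the pairs of $X\times Y$ within each run of equal strings in these tasks therefore reports every ordered pair at distance $k$ exactly once, and no other pair.
The space is $\Oh(rm+rk)=\Oh(rm)$.

\begin{theorem}
The all-pairs Hamming distance problem for $r$ strings of length $m$ over an integer alphabet can be solved deterministically in $\Oh(rm+r\binom{\log r+k}{k}4^k+\mathsf{output})$ time and $\Oh(rm)$ working space.
\end{theorem}

\section{Final Remarks}

We have shown that the main result of~\cite{Map} needs neither modified strings nor randomness.
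We have not revisited the other results of that paper: the quadratic-time algorithms for all $k$ or all $m$, the conditional lower bound, and the linear-space $\Oh(nk\binom{m}{\le k})$-time bound for non-constant $k$.
Lemma~\ref{lem:id} relies on the Hamming distance being additive when both strings are cut at the same place.
Edit distance lacks this property, so the question raised in~\cite{Map} about mappability under edit distance would need a further idea.

\end{document}
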